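# The role of the depth in a symmetric Caldera potential energy surface: persistence and breakdown of dynamical matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations by Geng, Katsanikas, Agaoglou and Wiggins indicate that a large depth delays the loss of dynamical matching after a pitchfork bifurcation of the symmetric Caldera. We treat this question analytically. The depth acts only through its ratio to the excess energy, and the two bifurcations compared in those simulations are rescaled copies of each other. In an explicit parameter region that extends beyond the bifurcation, we prove that every incoming trajectory obeys dynamical matching. We also prove that matching fails in three regimes: at small relative depth, far beyond the bifurcation, where the selectivity is completely reversed, and at weak tilt, where we obtain the sharp threshold and the matched fraction in closed form.

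## 1. Introduction

This paper concerns the effect of the depth of a symmetric Caldera potential energy surface (PES) on the trajectories that cross it. Such surfaces model organic reactions that pass through a flat intermediate region [1,2,3].

The model of Collins et al. [3] comes in two types. The first has a minimum, two upper index-1 saddles and two lower ones. In the second, a pitchfork bifurcation has merged the minimum and the lower saddles into one saddle [4]. Trajectories that enter over an upper saddle show two kinds of behavior:

1. **Dynamical matching.** All of them cross the Caldera directly and leave by the diagonally opposite exit. Carpenter discovered this effect [1,2].
2. **Non-existence of dynamical matching.** Some of them are trapped, turned back, or leave by another exit.

Geng et al. found that matching is lost at the bifurcation when the Caldera is shallow [4]. In the work closest to ours [5], they found that it outlasts the bifurcation when the Caldera is deep, and concluded that it is a general feature of the first type. Their evidence consists of 1000 trajectories per parameter value, each followed for a fixed time. Collins et al. had observed that matching weakens at high energy [3]. The invariant manifolds involved were computed in [6,7], and the matching trajectories were classified in [8]. The effect of depth in another model was studied in [9]. To our knowledge, dynamical matching has not been proved for any parameter values of this model.

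Our aim is to replace sampling by proofs that cover all incoming trajectories for all time. Theorems 1 and 2 prove that the depth can decide whether matching survives the bifurcation. Theorem 3 shows that the delay is finite and that the selectivity is eventually reversed. Theorem 4 gives a sharp threshold, which shows that matching can fail in an arbitrarily deep Caldera of the first type. No simulation is used, and the decimal constants in the proofs are bounds for explicit elementary expressions.

Section 2 introduces the model. Section 3 contains the statements and proofs, and Section 4 gives the conclusions.

## 2. Model

The Hamiltonian of [3], with unit mass, is

$$H=\tfrac12(p_x^2+p_y^2)+c_1(x^2+y^2)+c_2y-c_3(x^4+y^4-6x^2y^2).\tag{1}$$

We assume that $k=-c_3>0$ and that $c_1,c_2\ge0$ are not both zero. For a length $\ell>0$, put

$$s=-\frac{x+y}{\sqrt2\,\ell},\qquad w=\frac{x-y}{\sqrt2\,\ell},\qquad a=\frac{c_1}{2k\ell^2},\qquad b=\frac{c_2}{4\sqrt2\,k\ell^3}.$$

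Measure energy in units of $4k\ell^4$ and time in units of $1/(2\sqrt k\,\ell)$. The potential becomes

$$V=U(s)+W(s,w),\qquad W=U(w)+\tfrac32s^2w^2,\qquad U(r)=\tfrac a2r^2-br-\tfrac14r^4,$$

and the equations of motion are

$$\ddot s=F(s,w):=b-as+s^3-3sw^2,\qquad \ddot w=G(s,w):=F(w,s).\tag{2}$$

At total energy $E$, the transverse energy $e=\frac12\dot w^2+W$ satisfies

$$\dot e=3s\dot s\,w^2,\qquad \tfrac12\dot s^2=E-U(s)-e.\tag{3}$$

Unless stated otherwise, $\ell$ is the unique length for which $a+b=1$. Then

$$U(-1)-U(s)=\tfrac14(1-s^2)^2+\tfrac b2(1+s)^2.\tag{4}$$

The four *channels* are the quadrants of the $(x,y)$ plane. The upper right, lower left, lower right and upper left channels extend in the directions $s\to-\infty$, $s\to+\infty$, $w\to+\infty$ and $w\to-\infty$, respectively.

A trajectory is *incoming* if it arrives from infinity in the upper right channel and reaches the *gate* $s=-1$. It is *matched* if it crosses $s=0$ exactly once and goes to infinity in the lower left channel. *Dynamical matching holds* at a given energy if every incoming trajectory is matched. The upper left entrance follows by reflection.

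## 3. Results

We first identify the parameters that govern the dynamics (Subsections 3.1 and 3.2). We then prove that matching persists through the bifurcation (Subsection 3.3), and treat three regimes in which it fails (Subsections 3.4–3.6).

### 3.1. Depth of the potential

Let $E_+$ be the energy of the upper saddles, and let $\Delta E=E-E_+>0$. Following [5], the depth $D$ is $E_+$ minus the energy of the unique critical point on the $y$-axis. Define

$$\mu=c_2\sqrt{\frac{k}{2c_1^3}}\in[0,\infty],\qquad \varepsilon=\frac{\Delta E}{D}.$$

**Proposition 1.** *Up to a change of the units of length and time, the flow on the energy surface depends only on $\mu$ and $\varepsilon$.*

*Proof.* The relation $\mu=\sqrt2\,b/(1-b)^{3/2}$ determines $b$, and hence the system (2). The scaled depth is a continuous positive function $d(b)$ on $[0,1]$. The scaled excess energy is $\Delta=\varepsilon\,d(b)$. ∎

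### 3.2. Bifurcations of critical points

**Proposition 2.** *The PES is of the first type exactly when $\mu<\mu_b=4/\sqrt{27}\approx0.770$. At $\mu=\mu_b$ the depth is $D_b=(\frac12+\frac1{\sqrt3})\,c_1^2/k$.*

*Proof.* Put $y_0=\sqrt{c_1/(6k)}$. The critical points off the $y$-axis satisfy $x^2=3(y^2-y_0^2)$ and $c_2=32ky^3-8c_1y$. There is always one root $y>y_0$. A root $y<-y_0$ exists exactly when $c_2<\frac83c_1y_0$, that is, when $\mu<\mu_b$. At equality the critical points have $y=-y_0$ and $y=\frac12(1+\sqrt3)y_0$. Their energies are $-\frac14c_1^2/k$ and $(\frac14+\frac1{\sqrt3})c_1^2/k$. ∎

The bifurcations compared in [5] occur at $(c_1,c_2)\approx(1.32,3)$ and $(5,22.22)$, with $k=0.3$ and $\Delta E=0.5$. They are therefore one and the same bifurcation, observed at $\varepsilon\approx0.080$ and $\varepsilon\approx0.0056$.

### 3.3. Trajectory behavior before and after the bifurcation

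**Theorem 1.** *Dynamical matching holds whenever*

$$0<\mu\le1,\qquad 0<\Delta E\le\min\Big\{0.006,\ \frac{\mu}{\sqrt{32}}\Big\}\,\frac{c_1^2}{k}.$$

For $c_1=5$, $k=0.3$ and $\Delta E\le0.5$, this covers $1\le c_2\le28.8$. That range contains the standard value $c_2=3$ and the second bifurcation of [5], at the energy used there. For $c_2=3$, $k=0.3$ and $\Delta E\le0.02$, it covers $1.11\le c_1\le5$. So matching also survives the first bifurcation once the excess energy is lowered.

We need two tools, both valid for arbitrary $a,b\ge0$. The first is an escape criterion.

**Lemma 1.** *Let $m>0$. Suppose that at some time*

$$\dot s\neq0,\qquad s\dot s\ge0,\qquad |w|<m,\qquad e<W(s,m).$$

*Suppose also that $V(r,m)<E$ for all $r$ on the closed half-line that starts at $s$ in the direction of $\dot s$. Then $|w|<m$ at all later times, and $|s|$ increases to infinity. The same holds with $s$ and $w$ exchanged.*

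*Proof.* While $|s|$ increases and $|w|\le m$, the function $e-W(s,m)$ has derivative $3s\dot s(w^2-m^2)\le0$, so it stays negative. Since $W(s,-m)\ge W(s,m)$, the value $|w|=m$ is never reached. By (3), $\frac12\dot s^2>E-V(s,m)$, which is bounded away from zero. ∎

When $s\ne0$, these hypotheses persist under small changes of the state and of $a,b$.

The second tool is a pair of identities, obtained by expanding (2). On a line $w=u+\kappa s$, the combination $G-\kappa F$ equals

$$\Phi_{u,\kappa}(s)=b(1-\kappa)-au+u^3+6\kappa u^2s-3u(1-3\kappa^2)s^2-4\kappa(1-\kappa^2)s^3.\tag{5}$$

If $\Phi_{2K,K}(-1)=0$, put $\xi=1+s$ and $z=w-K(2+s)$. Then

$$\ddot z=g-\partial_z\Psi,\qquad g=K\xi^2\,[6(1+K^2)-4(1-K^2)\xi],\tag{6}$$

where

$$\Psi(s,z)=\tfrac12Az^2-2K\xi z^3-\tfrac14z^4,\qquad A=a+3s^2-3K^2(2+s)(2+3s).$$

*Proof of Theorem 1.* The hypotheses give $0<b<0.362$ and $\Delta\le\min\{0.006a^2,\,b/4\}$. The equation for $K$ reads $b(1+K)=4K+2K^3$. Its positive root satisfies $b/4\le K\le0.275b<0.1$.

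**Step 1: energy bounds.** Put $\eta=E-U(-1)$. For $s\le0$ we have

$$F=(1+s)(s^2-s+b)+3|s|w^2.\tag{7}$$

Hence the upper right saddle $(s_+,w_+)$ has $s_+\le-1$. The function $V(s_+,\cdot)$ is convex on $|w|\le|s_+|$, so $E_+\le V(s_+,K)$. Moreover $\partial_sV(-1,K)=-3K^2$, and $\partial_s^2V(s,K)\le-2$ for $s\le-1$. Using also $W(-1,K)\le2K^2-bK$, we get

$$E-V(-1,K)\le\Delta+\tfrac94K^4,\qquad \eta\le\Delta-0.12b^2.\tag{8}$$

In particular $E<0.418$. Since $V(s,\pm s)\ge1$ for $s\le-1$, an incoming trajectory reaches the gate with $|w|<1$. By (7), $s$ then increases until $s=0$. By (3) and (4), $e\le\eta$ for $-1\le s\le0$, and for as long as $s$ increases,

$$\tfrac12\dot s^2\ge\tfrac14(1-s^2)^2+\tfrac b2(1+s)^2-\int_0^{\max(s,0)}3rw^2\,dr.\tag{9}$$

We have $W(-1,w)\ge\frac74w^2-bw$ for $|w|\le\frac12$, and $W(-1,w)>0$ for $\frac12\le|w|\le1$. Hence $\eta\ge-b^2/7$.

We claim that $V(r,m)<E$ for all $r\ge0$ if $3m^2\ge2b$ and

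$$P:=\frac{(3m^2-2b)^2}{4-2b}+\tfrac32m^2-2b+U(m)+\frac{b^2}7<0.\tag{10}$$

Indeed, with $\chi=r^2-1$, equation (4) gives

$$E-V(r,m)=\eta-U(m)+2b-\tfrac32m^2+\Big[\tfrac14\chi^2-\tfrac b2(1-r)^2-(\tfrac32m^2-b)\chi\Big].$$

For $r\le1$ we have $(1-r)^2\le\chi^2$, and the bracket is nonnegative. For $r\ge1$ we have $(1-r)^2\le\chi^2/4$, and the bracket is at least $-(3m^2-2b)^2/(4-2b)$. This proves the claim.

**Step 2: the case $b\le0.15$.** Take $m^2=b+b^2$. Then $P\le b(2.22b-m)<0$. The function

$$f(b)=U(m)+0.12b^2=\tfrac b2(1-b^2)-b\sqrt{b+b^2}-\tfrac14b^2(1+b)^2+0.12b^2$$

is concave, with $f(0)=0$, $f(0.05)>0.013$ and $f(0.15)>0.0062$. So $f(b)>\min\{b/4,0.006\}\ge\Delta$, and (8) gives $U(m)>\eta$.

Convexity of $W(-1,\cdot)$ now gives $|w|<m$ at the gate. This persists up to $s=0$, because $W(s,\pm m)\ge U(m)>e$. Lemma 1 applies at $s=0$.

From now on $0.15\le b\le0.362$. We write $\sigma=\sqrt{b+1/2}$.

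**Step 3: from the gate to $s=0$.** Put $N^2=\dot z^2+2\Psi$. At the gate,

$$V(-1,w)-V(-1,K)=\Psi-K(w^3-K^3)\ge1.4z^2-0.003|z|.$$

By (8) the left side is below $0.0046$, so $|z|<0.06$. Since $\dot z^2\le(1+K^2)(\dot s^2+\dot w^2)$, at the gate

$$N^2\le2(1+K^2)\big[E-V(-1,K)+K(w^3-K^3)\big]\le0.01212a^2+0.0011.$$

Thus $N\le0.115-0.1b$ there.

Suppose for the moment that $|z|\le0.2$ and $s\le0$. Then $2\Psi\ge0.41z^2$, and $2\Psi\ge z^2$ when $\xi\le0.6$. Also

$$\partial_s\Psi=z^2\,[3s(1-3K^2)-12K^2-2Kz]\le0,$$

because $6K>0.2$. Hence $N$ increases by at most $\int g\,dt$.

Since $\sigma^2<7/8$, inequality (9) implies $\dot s\ge\sigma\xi(11-4\xi)/7$. Together with $g\le K\xi^2(6.1-4\xi)$, this gives $\int g\,dt\le KI(\xi)/\sigma$, where

$$I(\xi)=\tfrac72\xi^2-34.3\Big(\tfrac{11}{16}\ln\frac{11}{11-4\xi}-\frac\xi4\Big),\qquad I(0.6)<0.601,\quad I(1)<1.417.$$

Concavity of $b/\sigma$ gives $K/\sigma\le0.0226+0.234b$. Therefore

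$$N<0.144\ \text{ for }\xi\le0.6,\qquad N\le\bar N:=0.148+0.23b\ \text{ for }\xi\le1.\tag{11}$$

The passage from $\xi=0.6$ to $\xi=1$ takes a time at most $\frac7{11\sigma}\ln\frac{43}{21}<0.457/\sigma$. During it, $g\le2.1K\le\sigma^2/4$ and

$$-(0.04+1.66b)\le A-6K\xi z-z^2-1\le0.48.$$

Both bounds are at most $\frac34\sigma^2$ in modulus, so (6) gives $|\ddot z+z|\le0.4\sigma^2$. Variation of constants yields

$$|z|\le0.144+0.2\,(0.457)^2<0.186.$$

So $|z|$ never reaches $0.2$, and these estimates hold up to $s=0$.

**Step 4: the state at $s=0$.** Denote values at $s=0$ by a subscript $0$. Put

$$u=\max\{w_0,\,0.21\},\qquad \bar u=0.186+0.55b,\qquad v=0.148+0.51b.$$

Then $|w_0|\le u\le\bar u<0.39$. We claim that

$$e_0-U(u)\le\tfrac12(0.35\,\dot s_0)^2,\qquad e_0\le e^*(u):=\tfrac12v^2+U(\bar u)-0.007+b(\bar u-u).\tag{12}$$

Suppose first that $u=w_0$. By (11), $|\dot w_0|/\dot s_0\le K+\bar N/\sigma<0.35$, which is the first inequality. From $E<0.418$ and $-U(w_0)<0.098$ we get $\dot s_0<1.016$. Consequently

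$$\dot w_0^2\le(\bar N+K\dot s_0)^2-2\Psi(0,z_0)\le v^2-2\Psi(0,z_0).$$

The function $U(u)-\Psi(0,u-2K)$ is the tangent line of $U$ at $2K$, and its slope is at least $-b$. Moreover $\Psi(0,\bar u-2K)>0.007$, since $0.186\le\bar u-2K\le0.205$. The second inequality follows.

If instead $u=0.21$, we use $e_0\le\eta\le0.0044-0.12b^2$. Then (12) follows from

$$\eta-U(0.21)-\tfrac12(0.35\sigma)^2\le-0.0477+0.171b-0.12b^2<0,$$

$$e^*(0.21)\ge\tfrac12v^2+0.28\bar u^2-0.007-0.21b\ge0.0136-0.078b+0.214b^2>0.006.$$

**Step 5: a line that cannot be crossed.** Set

$$\kappa=0.39,\qquad m=0.235+1.25b,\qquad L(s)=u+\kappa s,\qquad s_2=(m-u)/\kappa<5/4.$$

We show that $\dot s>0$ and $|w|\le L$ for $0\le s\le s_2$. While $|w|\le L$, the bounds $u\le0.64m$ and $m^2\le\frac43b$ give

$$\int_0^s3rw^2dr\le\tfrac14s^2(u^2+2uL+3L^2)\le1.58\,bs^2.$$

Since $\frac b2(1+s)^2\ge1.62\,bs^2$ for $s\le5/4$, inequality (9) keeps $\dot s$ positive.

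At a contact $|w|=L$, equations (3), (5) and (12) give

$$\tfrac12(\dot w^2-\kappa^2\dot s^2)\le\tfrac12(0.35^2-\kappa^2)\,\sigma^2+\kappa\int_0^s\Phi_{u,\kappa}\,dr.$$

The right side is negative, and the line cannot be crossed, provided that

$$\int_0^s\Phi_{u,\kappa}\,dr<0.037\,(b+\tfrac12).\tag{13}$$

Both sides are affine in $b$, and the left side is convex in $u$. So it suffices to check $b\in\{0.15,0.362\}$ and $u\in\{0.21,0.39\}$.

For $b=0.15$ we have $\Phi_{u,\kappa}\le-0.077+0.356s-1.32s^3<0$. For $b=0.362$ the two integrals are at most

$$0.0962s+0.0516s^2-0.114s^3-0.33s^4,\qquad 0.032s+0.178s^2-0.212s^3-0.33s^4.$$

Each polynomial has a single positive critical point, which lies in $(0.38,0.40)$. The maxima are below $0.0315$ and $0.02$, while the right side of (13) exceeds $0.0318$.

**Step 6: escape.** At $s=s_2$, equations (3) and (12) give

$$e-W(s_2,m)\le e^*(u)-U(m)-J(u),$$

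$$J(u)=\int_0^{s_2}3r(m^2-L^2)\,dr=\frac{(m-u)^3(u+3m)}{4\kappa^2}.$$

For $0\le u\le\bar u$,

$$-J'(u)=\frac{(m-u)^2(u+2m)}{\kappa^2}\ge\frac{(0.049+0.7b)^2(0.656+3.05b)}{\kappa^2}>b.$$

So the worst case is $u=\bar u$. Expanding, and then using $b\le0.362$ and $(b^2-0.075)^2\ge0$, we find

$$\begin{aligned}J(\bar u)+U(m)-e^*(\bar u)&\ge0.006+0.052b-0.365b^2-0.047b^3+1.836b^4\\&\ge-0.0044+0.052b-0.108b^2.\end{aligned}$$

The last expression is concave, and it is positive at $b=0.15$ and $b=0.362$. Hence $e<W(s_2,m)$, which also forces $|w|<m$.

Finally, $3m^2>2b$. Using $1/(4-2b)<0.306$ in (10), we obtain

$$P\le0.119-1.127b+2.088b^2-1.921b^3+6.114b^4.$$

This polynomial is convex, and it is below $-0.001$ at both endpoints. Lemma 1 applies at $s_2$, so the trajectory is matched. ∎

### 3.4. Trajectory behavior at small depth

**Theorem 2.** *There is $\varepsilon_1<\infty$ such that, for every $\mu$ and every $\varepsilon\ge\varepsilon_1$, some incoming trajectory leaves by the upper left channel.*

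*Proof.* Put $q=2.15$, and choose $\ell$ so that the scaled energy is $E=q^2+1$. Then $(a,b)\to(0,0)$ as $\varepsilon\to\infty$, uniformly in $\mu$.

Consider the trajectory with $s=w=-1$ and $\dot s=-\dot w<0$ at $t=0$. Its past is the mirror image of its future under $s\leftrightarrow w$. If it escapes to the upper right, its time reversal is the trajectory we want. It therefore suffices to verify the hypotheses of Lemma 1 for $a=b=0$. In that case we may change both signs and start from $s=w=1$, $\dot s=-\dot w=q$.

Put $X=s-w$ and $Y=s+w$. Then

$$\ddot X=\tfrac12X(3Y^2-X^2),\qquad \ddot Y=\tfrac12Y(3X^2-Y^2).$$

While $w>0$ we have $\dot X\ge2q$ and $\ddot w\le0$, so $w$ vanishes at a time $t_1\le1/q$. Up to that time $X/Y$ increases, because $\frac d{dt}(Y\dot X-X\dot Y)=2XY(Y^2-X^2)\ge0$. Thus $\ddot Y$ changes sign at most once, from negative to positive, and so $\ddot Y\ge-4$.

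It follows that $\dot s\ge q-2t>0$ and

$$s_1:=s(t_1)\ge\max\{2qt_1,\ 2-2t_1^2\}>1.68.$$

Take $m^2=5/3$. By (3) and $0\le w\le1$,

$$e(t_1)\le\tfrac12q^2-\tfrac14+\tfrac32s_1^2<\tfrac52s_1^2-\tfrac{25}{36}=W(s_1,m).$$

Also $V(r,m)\le2m^4=50/9<E$ for all $r$. These are the hypotheses of Lemma 1. ∎

### 3.5. Trajectory behavior far after the bifurcation

**Theorem 3.** *There are $\mu_1<\infty$ and $\varepsilon_2>0$ such that, for $\mu\ge\mu_1$ and $0<\varepsilon\le\varepsilon_2$, incoming trajectories exist and all of them leave by the lower right channel.*

For fixed $c_1$, $k$ and $\Delta E$, both conditions hold once $c_2$ is large. The fraction leaving by the opposite exit, which [5] followed down to about $0.8$, therefore eventually becomes zero.

*Proof.* We first take $a=0$ and follow the inward branch of the unstable manifold of the upper right saddle. For this purpose choose $\ell$ so that the saddle is at $(-1,\nu)$. Then $\nu=2-\sqrt3$, $b=1-3\nu^2=0.7846\ldots$ and $E=6\nu^2>0.43$.

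**Step 1: $s\le0$.** Equation (6) holds with $K=\nu$, and

$$\ddot s=12\nu\,\xi(1-\xi)+b\xi^3+3(1-\xi)\,z\,[2\nu(1+\xi)+z].$$

Substitution shows that $z=\frac25\nu\xi^2+O(\xi^3)$ along the branch. So $z$ starts between

$$z_-=0.09\xi^2+0.03\xi^3\qquad\text{and}\qquad z_+=0.14\xi^2+0.03\xi^3.$$

While it stays between them and $\xi\le1$, we have

$$3.215-3.216\xi+0.784\xi^2\le\ddot s/\xi\le3.216-2.582\xi+0.152\xi^2,$$

$$3.215-2.144\xi+0.392\xi^2\le\dot s^2/\xi^2\le3.216-1.721\xi+0.076\xi^2.$$

Insert these bounds into $\ddot z_\pm=z_\pm''\dot s^2+z_\pm'\ddot s$. Using $A=12\nu(1-2\xi)+3b\xi^2\ge-0.862\xi$, we get

$$g-\ddot z_-\ge\xi^2(0.565-1.089\xi+0.473\xi^2)>\xi^2\max\{0.09A,\,0.17A\}\ge\partial_z\Psi,$$

$$\ddot z_+-g\ge\xi^2(0.077+0.15\xi)>0.2\xi^3\ge-\partial_z\Psi.$$

Hence $z-z_-$ and $z_+-z$ are convex and increasing in time, and they remain positive. At $s=0$ this gives $w>0.65$, $dw/ds>0.53$ and $\frac12\dot s^2<0.786$.

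**Step 2: $s\ge0$.** Put $h(s)=0.65+0.53s+0.1s^2$, which exceeds $s$ on $[0,1.05]$. While $\dot s>0$, $w\ge h$ and $s\le1.05$, equation (3) gives

$$\tfrac12\dot s^2\le0.786+0.785s-0.633s^2-0.689s^3-0.058s^4-0.063s^5<1.1.\tag{14}$$

The function $G-h'F$ increases with $w$ for $w\ge h$. At $w=h$ it is at least $0.64+1.18s-0.7s^3\ge0.64$. So

$$\frac{d^2}{dt^2}(w-h)=G-h'F-0.2\,\dot s^2>0.$$

Thus $w>h$ and $\dot w>0$ persist. The polynomial in (14) is negative at $s=1.05$, so $s$ stays below a number smaller than $1.05$.

For $w\ge0$ the arithmetic–geometric mean inequality gives $w\ge0.9w^2-0.108w^4$. Hence, for $0\le m\le1.05$,

$$V(m,w)\le\frac{\max\{\frac32m^2-0.7,\,0\}^2}{0.66}-0.78m-\tfrac14m^4<0.26<E.$$

We now apply Lemma 1 with $s$ and $w$ exchanged. Suppose that $\dot s$ first vanishes at $s=s_1$. There $\partial_sV\ge0$ and $\partial_s^2V=3(w^2-s_1^2)>0$, so any $m$ slightly above $s_1$ satisfies the hypotheses. If $\dot s$ never vanishes, then $w\to\infty$, and $m=1.05$ satisfies them at a late time. In both cases the branch escapes to the lower right, and so do all nearby trajectories for nearby parameters.

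**Step 3: incoming trajectories.** Return to $a+b=1$, and let $a,\Delta\to0$. An incoming trajectory crosses the line $s=s_+$ with $|w|<|s_+|$, because $E<1$. On this segment $V$ is strictly convex, with its minimum at the saddle. So the last such crossing before the gate tends to the equilibrium in phase space.

We use the local description of a saddle-center [10,11]. At the energy of the equilibrium, an orbit that stays in a small neighborhood of it for all negative times lies on the one-dimensional unstable manifold. Consequently, the points where incoming trajectories next leave that neighborhood accumulate on the inward branch. Steps 1 and 2 and continuous dependence show that they all leave by the lower right channel.

For existence, take the trajectory through the saddle point with $\dot w=0$ and $\dot s>0$. In backward time it escapes by Lemma 1, with $m$ slightly above $w_+$. It is a transit orbit in the sense of [11], so in forward time it follows the inward branch. ∎

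### 3.6. Trajectory behavior far before the bifurcation

For the first type, let $E_-$ be the energy of the lower saddles. Define

$$\beta=\frac{\cosh(\pi\sqrt{23}/2)}{\sinh(2\sqrt2\,\pi)},\qquad \Lambda=\big(\beta+\sqrt{1+\beta^2}\big)^2\approx1.668.$$

We measure sets of incoming trajectories by their flux $dw\,d\dot w$ through the gate.

**Theorem 4.** *Let $\mu\to0$ and $\varepsilon\to0$ in such a way that $(E-E_-)/(E-E_+)\to R\in[1,\infty)$.*

1. *If $R>\Lambda$, dynamical matching eventually holds.*
2. *If $R<\Lambda$, it eventually fails, and the matched fraction tends to*

$$1-\frac2\pi\Big(\arctan\theta-R\arctan\frac\theta\Lambda\Big)<1,\qquad \theta=\sqrt{\frac{\Lambda-R}{R-\Lambda^{-1}}}.\tag{15}$$

In this limit the sharp threshold is therefore

$$\Delta E=\frac{E_+-E_-}{\Lambda-1}\approx1.497\,(E_+-E_-).$$

For $c_2=0$ the matched fraction tends to $\frac4\pi\arctan\Lambda^{-1/2}\approx0.839$. The proof uses linear scattering along a saddle connection, a method developed for saddle-center loops in [12,13,14].

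*Proof.* We have $E_\pm=U(\mp1)+O(b^2)$ and $U(-1)-U(1)=2b$. Hence $b=O(\Delta)$, $\eta=\Delta+o(\Delta)$ and $E-U(1)=R\Delta+o(\Delta)$. For $m=O(\sqrt\Delta)$,

$$\max_{\pm r\ge0}V(r,m)=U(\pm1)+2m^2+o(\Delta).\tag{16}$$

Put $p=(2w,\dot w)/\sqrt{2\Delta}$. The states that cross the gate inwards with $|w|<1$ fill a region tending to the disc $|p|\le1$. Lemma 1 in backward time and (16) show that any compact subset of the open disc eventually consists of incoming trajectories.

Since $\eta<U(2\sqrt\Delta)$, equation (3) and the argument of Lemma 1 give $|w|<2\sqrt\Delta$ while $s$ increases. Fix a small $\rho>0$. Between $s=-1$ and $s=-1+\rho$, the ratio $e/\Delta$ changes by $O(\rho)$. At $s=\pm(1-\rho)$ we have $e/\Delta=|p|^2+O(\rho)+o(1)$.

The maps between these sections preserve area. So the image of the gate at $s=-1+\rho$ lies in a disc of radius $1+O(\rho)+o(1)$, and differs from the unit disc by an area $O(\rho)+o(1)$.

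On $|s|\le1-\rho$, with $t=0$ at $s=0$, the motion converges uniformly to $s=\tanh\tau$, where $\tau=t/\sqrt2$. The function $\omega=w/\sqrt\Delta$ satisfies in the limit

$$\omega''+(8-6\,\mathrm{sech}^2\tau)\,\omega=0.$$

For the equation $\omega''+(n^2-\lambda\,\mathrm{sech}^2\tau)\,\omega=0$ with $\lambda>\frac14$, the ratio of the reflection and transmission probabilities is $\cosh^2(\frac\pi2\sqrt{4\lambda-1})/\sinh^2(\pi n)$ [15, §25]. Here this ratio is $\beta^2$.

The complex amplitude $C$ of a real solution is therefore mapped, between $\tau=-\infty$ and $\tau=+\infty$, to $\alpha_1C+\alpha_2\bar C$, with $|\alpha_1|^2=1+\beta^2$ and $|\alpha_2|=\beta$. This map has singular values $\Lambda^{\pm1/2}$. In suitably rotated initial coordinates $(p_1,p_2)$, the value of $|p|^2$ at $s=1-\rho$ is thus

$$Q=\Lambda p_1^2+\Lambda^{-1}p_2^2,$$

up to a uniform error that vanishes as $\Delta\to0$ and then $\rho\to0$.

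Fix $\gamma>0$ and take $\rho$ small. If $Q<R-\gamma$, Lemma 1 applies at $s=1-\rho$ with $2m^2=(R-\gamma/2)\Delta$, by (16). The trajectory is matched.

If $Q>R+\gamma$, then $e\ge(R+\gamma/2)\Delta$ for as long as $s$ continues to increase. By (3) and (4),

$$(1-s)^2\ge U(1)-U(s)\ge\gamma\Delta/3.$$

On this stretch $\ddot s\le-s(1-s^2)+2b$ is negative and bounded away from zero. So the trajectory turns at some $s_1<1$. Afterwards $e$ decreases, and $\frac12\dot s^2\ge U(s_1)-U(s)>0$ for $0\le s<s_1$. The trajectory recrosses $s=0$ and is not matched.

The maximum of $Q$ on the unit disc is $\Lambda$, which proves part 1. Letting $\gamma\to0$, the matched fraction tends to the area of $\{|p|\le1,\ Q\le R\}$ divided by $\pi$. For $R<\Lambda$ the circle and the ellipse meet at the polar angle $\arctan\theta$. Each quadrant contributes an elliptic sector of area $\frac R2\arctan(\theta/\Lambda)$ and a circular sector of area $\frac12(\frac\pi2-\arctan\theta)$. Their sum gives (15). ∎

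## 4. Conclusions

We have studied analytically how the depth and the shape of the symmetric Caldera PES determine the fate of incoming trajectories. Our conclusions are as follows.

1. The dynamics depends only on $\mu$ and $\Delta E/D$. The two bifurcations of [5] differ only in the second parameter.
2. Near the bifurcation, the relative depth decides the outcome. If $D_b\ge180\,\Delta E$, every incoming trajectory is matched up to at least $1.29$ times the critical value of $c_2$. If the depth is small enough compared with $\Delta E$, matching fails on both sides of the bifurcation.
3. No depth postpones the breakdown indefinitely. Far beyond the bifurcation, a deep Caldera sends every incoming trajectory to the lower exit on the side from which it entered.
4. Matching is not a general feature of the first type. In the deep, weakly tilted limit it holds below $\Delta E\approx1.497\,(E_+-E_-)$ and fails above it, with matched fraction (15).

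We have not determined the full boundary of the matching region. Theorem 1 stops at $\mu=1$, whereas the simulations of [5] suggest matching up to $\mu\approx5.3$ for small $\varepsilon$. The constants in Theorems 2 and 3 are not explicit, and our theorems do not decide the case $\mu=\mu_b$, $\varepsilon\approx0.080$.
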